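\documentclass[reqno,oneside,10pt]{amsart}
\usepackage{mathptmx,amsmath,amssymb,amsthm,geometry,setspace}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Def}{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\tl}[1]{\mathsf{TL}_{#1}}
\newcommand{\atl}[1]{\mathsf{TL}^{\mathsf a}_{#1}}
\newcommand{\sS}{\mathsf S}
\newcommand{\sI}{\mathsf I}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sW}{\mathsf W}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\ff}{\mathfrak f}
\newcommand{\bj}{\mathbf j}
\newcommand{\ind}{{\uparrow}}
\newcommand{\res}{{\downarrow}}
\newcommand{\Ind}{{\Uparrow}}
\newcommand{\Res}{{\Downarrow}}
\DeclareMathOperator{\Hom}{Hom}
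\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lk}{lk}

\title[Affine projective modules]{On the projective modules\\ over the affine Temperley-Lieb algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellet\^ete and Saint-Aubin (2018) obtained a Peirce decomposition of the affine Temperley-Lieb algebra $\atl n(q+q^{-1})$, for $q$ not a root of unity, by induction from the regular algebra $\tl n$. This article removes the hypothesis on $q$, and then classifies all finitely generated projective $\atl n$-modules and all Peirce decompositions, over any algebraically closed field.

A projective $\atl n$-module is determined by a projective $\tl n$-module and an element of a class group. The class group is either trivial or infinite, and a simple criterion separates the two cases. It follows that stably free modules are free but that, for $n\geq3$, there are infinitely many indecomposable projective modules and the Krull-Schmidt property fails. Over $\CC$ the class groups are computed for every $q$, and the number of moduli of each indecomposable projective module is given in closed form.
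\end{abstract}

\maketitle
\tableofcontents
\onehalfspacing

\section{Introduction}

Loop models on a strip are described by modules over the Temperley-Lieb algebra $\tl n$, and those on a cylinder by modules over its affine version $\atl n$ \cite{MS,GL}. In models such as percolation and dense polymers the loop weight is $\beta=q+q^{-1}$ with $q$ a root of unity. The projective modules then carry information that the irreducible ones miss, and they are central to Read and Saleur's lattice approach to logarithmic conformal field theory \cite{RS}. They have long been known for $\tl n$ \cite{GW,RSA}. The present article determines them for $\atl n$. Throughout, projective modules are understood to be finitely generated.

The closest earlier result is due to Bellet\^ete and Saint-Aubin \cite{BSA}. To define fusion products of affine modules, they studied the functor $\ind$ of induction along the inclusion $\tl n\subset\atl n$, and the functor $\Ind$ of induction along a retraction $\phi:\atl n\to\tl n$. They proved that, for a complex $q$ that is not a root of unity, $\atl n$ is a direct sum of the indecomposable modules $\ind\sS_k$ induced from the standard modules \cite[proposition 4.9]{BSA}. They left open the Peirce decomposition at roots of unity. Other work on the ring structure of $\atl n$ includes Erdmann and Green's study of its finite-dimensional quotients and of a completion \cite{EG}, and Koenig and Xi's proof that it is affine cellular \cite{KX}. Carvalho, Koenig, Lomp and Shalile showed that, for all but finitely many parameters, it is finite over its centre and embeds into its asymptotic algebra \cite{CKLS}. The $K$-theory of affine cellular algebras was studied by Chen and Xi \cite{CX}.

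Our first result, theorem \ref{thm:peirce}, settles the open case. Let $\sI_k$ be the irreducible $\tl n$-modules and $\sP_k$ their projective covers. For every field and every $\beta$, the modules $\ind\sP_k$ are indecomposable and
$$\atl n\simeq\bigoplus_k\dim(\sI_k)\,\ind\sP_k.$$
For a finite-dimensional algebra such a formula would list all indecomposable projective modules. For $\atl n$ it does not. Over an algebraically closed field, the projective modules $\sQ$ with a given image $\sP=\Ind\sQ$ are in bijection with an abelian group $\Cl(\Sigma)$, which depends only on the set $\Sigma$ of those $k$ for which $\sP_k$ is a summand of $\sP$ (theorem \ref{thm:class}). This group is trivial if $\Sigma$ is an initial segment of the set of labels, and infinite otherwise (theorem \ref{thm:gap}). Each $\ind\sP_k$ thus belongs to a family of indecomposable projective modules indexed by $\Cl(\{k\})$, and each summand above can be replaced, independently of the others, by any member of its family.

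Over $\CC$ we compute $\Cl(\Sigma)$ for every $q$ and every $\Sigma$. It is the quotient of an explicit group $(\CC^\times)^s\times\CC^u$ by a finitely generated subgroup (theorem \ref{thm:structure}). For the family containing $\ind\sP_k$, the dimension $s+u$ is
$$\binom k2\quad\text{if }\sP_k\text{ is standard},\qquad\qquad\binom{k-2c}2+c(\ell+c-3)\quad\text{otherwise},$$
where $\ell$ is the order of $q^2$ and $c$ is the remainder of $k+1$ modulo $\ell$ (theorem \ref{thm:dim}).

Several of the tools are classical. Modules are glued by Milnor's patching theorem \cite{Milnor}, and the reduction to determinants follows the theory of class groups of orders \cite{CR}. The local computation compares orders of vanishing with a Gram determinant, in the manner of Jantzen's sum formula. Its outcome, that the centre surjects onto the local endomorphism rings, was suggested by Soergel's Endomorphismensatz \cite{Soergel} and by the description of equivariant cohomology through fixed points \cite{GKM}. The continuous families are analogous to Schwarz's non-trivial equivariant vector bundles \cite{Schwarz,KS}.

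Section \ref{sec:algebras} recalls the two algebras and their basic modules, and introduces a completion of $\atl n$. Section \ref{sec:projective} gives the Peirce decomposition and the classification. Section \ref{sec:computation} computes the class groups over $\CC$ and ends with examples. After some concluding remarks, an appendix puts Graham and Lehrer's partial order in the form needed for this computation.

\section{The Temperley-Lieb algebras and their modules}\label{sec:algebras}

This section fixes the notation, which is close to that of \cite{BSA}, and states the known results to be used. The field $K$ is algebraically closed, of any characteristic. We fix $n\geq1$, $q\in K^\times$ and a square root $v$ of $-q$, and put $\beta=q+q^{-1}$.

\subsection{The algebras and the functors}

An \emph{affine diagram} $j\to k$ is an isotopy class of non-crossing lines on a cylinder, joining in pairs $j$ points on one boundary and $k$ on the other. It may contain non-contractible loops. Diagrams are composed by concatenation, each contractible loop being replaced by the factor $\beta$. A \emph{through line} joins the two boundaries. Fix a seam running from one boundary to the other. A diagram is \emph{even} or \emph{odd} according to its number of intersections with the seam, and \emph{regular} if it can be drawn without any. The diagrams $n\to n$ form a basis of $A=\atl n$, and the regular ones a basis of the subalgebra $B=\tl n$. The rotation $\tau$ by one site is odd and invertible.

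There is a morphism of algebras $\phi:A\to B$ which is the identity on $B$; see \cite{GS} and \cite[propositions 2.1 and 2.2]{BSA}. It is defined over $\mathbb Z[v^{\pm1}]$, hence over $K$. Induction and restriction along $B\subset A$ are denoted by $\ind$ and $\res$, and those along $\phi$ by $\Ind$ and $\Res$. Both pairs are adjoint, $\ind$ and $\Ind$ preserve projectivity, and $\Ind\ind\sM\simeq\sM$ for every $B$-module $\sM$.

Three central elements of $A$ will be used \cite{BGJST}. The first is $\Omega=\tau^n$. The others, $Y$ and $\overline Y$, are given by a non-contractible loop passing over all the strands or under all of them, each crossing being resolved with weights $v$ and $v^{-1}$. They are odd. All three are defined for any number of sites and commute with all diagrams.

Let $J_j\subset A$ be the ideal spanned by the diagrams with at most $j$ through lines. Cutting the cylinder alongside a through line shows that a diagram with through lines has the form $\tau^ad\tau^b$ with $d$ regular. Similarly, a diagram without any has the form $Y^c\tau^ad\tau^b$. Therefore
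\begin{equation}\label{eq:ideals}
J_j=A(J_j\cap B)A\qquad\text{and}\qquad\phi(J_j)=J_j\cap B.
\end{equation}

\subsection{Modules over $\tl n$}\label{sub:regular}

The following facts can be found in \cite{GL,RSA}. Put $\Lambda=\{k\mid0\leq k\leq n,\ k\equiv n\bmod2\}$. Let $\Lambda^0=\Lambda\setminus\{0\}$ if $\beta=0$, and $\Lambda^0=\Lambda$ otherwise. The algebra $B$ has standard modules $\sS_j$, $j\in\Lambda$, and irreducible modules $\sI_k$, $k\in\Lambda^0$, with projective covers $\sP_k$. The multiplicity $[\sS_j:\sI_k]$ is $1$ for $j=k$ and $0$ for $j>k$. The ideal $J_j\cap B$ annihilates $\sI_k$ if and only if $j<k$, and it is idempotent for $j\in\Lambda^0$.

Suppose that $K=\CC$, and let $\ell\in\{1,2,\dots,\infty\}$ be the order of $q^2$. If $\ell$ is finite and
$$k+1=N\ell+c\qquad\text{with }N\geq1\text{ and }0<c<\ell,$$
put $k^-=k-2c$. Then $\sI_k$ occurs once in $\sS_k$, once in $\sS_{k^-}$, and in no other standard module. In all other cases $k^-$ is left undefined, $\sI_k$ occurs only in $\sS_k$, and $\sP_k=\sS_k$.

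\subsection{Modules over $\atl n$}

For $j\in\Lambda$, the \emph{standard module} $\sW_j$ is the span of the diagrams $j\to n$, modulo those with fewer than $j$ through lines. The right module $\sW'_j$ is defined in the same way from diagrams $n\to j$, and the ring $R_j$ from diagrams $j\to j$. For $j>0$, $R_j=K[z^{\pm1}]$ where $z$ is the rotation. The ring $R_0$ is the polynomial ring in the non-contractible loop, which we write as $z+z^{-1}$. Both $\sW_j$ and $\sW'_j$ are free over $R_j$, of rank $d_j=\binom n{(n-j)/2}$. The central elements act on $\sW_j$ as
\begin{equation}\label{eq:central}
Y=v^jz+v^{-j}z^{-1},\qquad\overline Y=v^{-j}z+v^jz^{-1},\qquad\Omega=z^j.
\end{equation}
Composition defines the Gram form $\langle-,-\rangle:\sW'_j\otimes_A\sW_j\to R_j$, whose matrix is denoted by $G_j$. It also defines an isomorphism $J_j/J_{j-2}\simeq\sW_j\otimes_{R_j}\sW'_j$, under which $u\otimes u'$ acts on $\sW_j$ as $u\langle u',-\rangle$. The ideal $J_j$ annihilates $\sW_i$ for $i>j$.

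A \emph{point} $x$ of \emph{level} $|x|=j$ is a maximal ideal of $R_j$. It is written $(j,\zeta)$, where $\zeta$ is the value of $z$, so that $(0,\zeta)=(0,\zeta^{-1})$. The \emph{cell module} $\sW_x$ is the specialisation of $\sW_j$ at $x$. If $\beta=0$ and $n$ is even, the point of level $0$ at which $z+z^{-1}$ vanishes is called \emph{exceptional} and denoted by $x_*$. Otherwise there is no exceptional point.

\begin{Thm}[\cite{GL}]\label{thm:known}\leavevmode
\begin{enumerate}
\item[(1)] For $x\neq x_*$, the quotient $\sL_x$ of $\sW_x$ by the radical of the Gram form is irreducible. These quotients are pairwise non-isomorphic and exhaust the finite-dimensional irreducible modules. The ideal $J_j$ annihilates $\sL_x$ if and only if $j<|x|$. The other composition factors of $\sW_x$ have level larger than $|x|$. At $x_*$ the form vanishes and all composition factors have positive level.
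\item[(2)] Up to a unit of $K[z^{\pm1}]$,
$$\det G_j=\prod_{k\in\Lambda,\ k>j}\big((z^2-v^{2k})(z^2-v^{-2k})\big)^{d_k}.$$
\item[(3)] The restriction $\res\sW_x$ has a filtration whose factors are the $\sS_i$ with $i\in\Lambda$, $i\geq|x|$, each taken once.
\end{enumerate}
\end{Thm}

\noindent Statement (1) is theorem 2.8 of \cite{GL}. Another proof of (2) is given in \cite{MDSA}; the identity holds over $\mathbb Z[v^{\pm1},z^{\pm1}]$ and so in any characteristic. The filtration in (3), by the number of arcs crossing the seam, is also constructed in the proof of \cite[proposition 4.10]{BSA}, and the construction does not depend on $q$ or $K$.

Since $\phi$ is surjective, $\Res\sI_k$ is irreducible. By \eqref{eq:ideals},
\begin{equation}\label{eq:wk}
\Res\sI_k\simeq\sL_{w_k}\qquad\text{for a point }w_k\text{ of level }k.
\end{equation}

\subsection{A completion of $\atl n$}\label{sub:completion}

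Put $\tilde A=\prod_{j\in\Lambda}\End_{R_j}(\sW_j)$. The next lemma is a form of the embedding studied in \cite{KX,CKLS}.

\begin{Lem}\label{lem:conductor}
The map $A\to\tilde A$ is injective, and $J_j$ is the common annihilator of the $\sW_i$ with $i>j$. There is a non-zero polynomial $f$ such that $f(Y)\tilde A\subset A$.
\end{Lem}
\begin{proof}
Since $\det G_j\neq0$, the map $J_j/J_{j-2}\to\End_{R_j}(\sW_j)$ is injective and has a finite-dimensional cokernel. This gives the first two statements and shows that $\tilde A/A$ is finite-dimensional. As a $K[Y]$-module, this quotient has a non-zero annihilator.
\end{proof}

By \eqref{eq:central}, $\tilde A$ is a finitely generated $K[Y]$-module, and therefore so is $A$. Let $X$ be the finite set of points at which $f(Y)$ vanishes. After replacing $f$ by a multiple, we may assume that $f$ is an even polynomial and that $X$ contains the points $w_k$ and all zeros of the $\det G_j$. In particular $X$ contains $x_*$, when it exists, and meets every level. If $\sL_w$ is a composition factor of $\sW_x$, then $Y$ has the same value at $w$ and $x$, so that $w\in X$ if and only if $x\in X$.

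A hat will denote the $f(Y)$-adic completion, which is exact on finitely generated $K[Y]$-modules. Let $\cO_x$ be the completion of $R_{|x|}$ at $x$, with maximal ideal $\mathfrak m_x$, and put $\hat\sW_x=\sW_{|x|}\otimes_{R_{|x|}}\cO_x$. Then
$$\hat A\subset\prod_{x\in X}\End_{\cO_x}(\hat\sW_x),$$
and taking determinants gives a homomorphism
$$\det:\hat A^\times\longrightarrow U=\prod_{x\in X}\cO_x^\times.$$
The ring $\hat A$ is finite over a complete semilocal ring, so it is semiperfect. Its irreducible modules are the $\sL_w$ with $w\in X\setminus\{x_*\}$. Choose for each of them a primitive idempotent $e_w\in\hat A$ with $e_w\sL_w\neq0$. The $\cO_x$-module $e_w\hat\sW_x$ is free of rank $[\sW_x:\sL_w]$, and the ring $E_w=e_w\hat Ae_w$ is local. Put
$$H_w=\{\det(a+1-e_w)\mid a\in E_w^\times\}\subset U.$$

\begin{Lem}\label{lem:H}\leavevmode
\begin{enumerate}
\item[(1)] The projection of $H_w$ to $\cO_x^\times$ is trivial if $[\sW_x:\sL_w]=0$, and surjective if $x=w$.
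\item[(2)] If $[\sW_x:\sL_w]\neq0$, then $H_w$ contains the subgroup $1+f(Y)\cO_x$ of $U$.
\item[(3)] If $x_*$ exists, the subgroup $1+\mathfrak m_{x_*}$ lies in $H_w$ for some $w$ of level at most $2$.
\end{enumerate}
\end{Lem}
\begin{proof}
The first part of (1) is clear. The ring $E_w$ acts on the rank one module $e_w\hat\sW_w$ through a map $E_w\to\cO_w$. The image of $e_w\hat J_{|w|}e_w$ is an ideal of $\cO_w$. It is not contained in $\mathfrak m_w$, because $J_{|w|}$ maps onto $\End_K(\sL_w)$. The map of local rings is thus surjective, and so is the map on units.

For (2), note that $\hat A$ contains $f(Y)\End_{\cO_x}(e_w\hat\sW_x)$. Add to $e_w$ a matrix in this set with a single non-zero entry, placed on the diagonal.

For (3), choose regular diagrams $s:2\to n$ and $s':n\to2$ such that $s's$ is the identity. The idempotent $e=ss'$ lies in $J_2$, so it is a sum of orthogonal idempotents conjugate to $e_w$'s of level at most $2$. The form between $\sW'_0e$ and $e\sW_0$ is the Gram form on two sites. It takes the value $z+z^{-1}$, which generates $\mathfrak m_{x_*}$. Hence, for one of these $w$, every element of $\mathfrak m_{x_*}$ equals $\langle u',u\rangle$ for some $u\in e_w\hat\sW_{x_*}$ and $u'\in\hat\sW'_{x_*}e_w$. The element $u\otimes u'\in e_w\hat J_0e_w$ annihilates $\hat\sW_x$ for every $x\neq x_*$. So $e_w+u\otimes u'$ is a unit of $E_w$, with determinant $1+\langle u',u\rangle$ at $x_*$ and $1$ elsewhere.
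\end{proof}

\section{Projective modules and the induction functors}\label{sec:projective}

This section shows that $\Ind\sQ$ determines the ranks and the irreducible quotients of a projective module $\sQ$, which is enough for the Peirce decomposition. It then identifies the information that $\Ind$ loses.

\subsection{The Peirce decomposition}

Let $\sQ$ be a projective $A$-module. The $R_j$-module $\Hom_A(\sQ,\sW_j)$ is projective, hence free. Let $r_j(\sQ)$ be its rank, and put $\pi_w(\sQ)=\dim\Hom_A(\sQ,\sL_w)$. The exactness of $\Hom_A(\sQ,-)$ gives, for every point $x$,
\begin{equation}\label{eq:rank}
r_{|x|}(\sQ)=\dim\Hom_A(\sQ,\sW_x)=\sum_w[\sW_x:\sL_w]\,\pi_w(\sQ).
\end{equation}
By adjunction and theorem \ref{thm:known} (3),
\begin{equation}\label{eq:rankP}
r_j(\ind\sP_k)=\sum_{i\geq j}[\sS_i:\sI_k],
\end{equation}
which is non-zero if and only if $j\leq k$.

\begin{Prop}\label{prop:ranks}
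The numbers $r_j(\sQ)$ and $\pi_w(\sQ)$ depend only on the isomorphism class of $\Ind\sQ$. If $\Ind\sQ=0$, then $\sQ=0$.
\end{Prop}
\begin{proof}
We use descending induction on $j\in\Lambda$. Suppose that $\Ind\sQ$ determines $\pi_w(\sQ)$ for $|w|>j$. If $j\in\Lambda^0$, it also determines $\pi_{w_j}(\sQ)=\dim\Hom_B(\Ind\sQ,\sI_j)$, by \eqref{eq:wk}, and equation \eqref{eq:rank} at $x=w_j$ gives $r_j(\sQ)$. If $j\notin\Lambda^0$, the same equation at $x=x_*$ gives $r_j(\sQ)$. Equation \eqref{eq:rank} at any other point $x$ of level $j$ then gives $\pi_x(\sQ)$.

If $\Ind\sQ=0$, all $r_j(\sQ)$ therefore vanish. As $A$ embeds in a direct sum of modules $\sW_j$, it follows that $\Hom_A(\sQ,A)=0$, and so $\sQ=0$.
\end{proof}

\begin{Thm}\label{thm:peirce}
For every $q$, the modules $\ind\sP_k$ are indecomposable and pairwise non-isomorphic, and
$$\atl n\simeq\bigoplus_{k\in\Lambda^0}\dim(\sI_k)\,\ind\sP_k.$$
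\end{Thm}
\begin{proof}
The formula is induced from the Peirce decomposition of $B$. The summands are distinguished by $\Ind\ind\sP_k\simeq\sP_k$. If $\ind\sP_k=\sQ\oplus\sQ'$, then one of $\Ind\sQ$ and $\Ind\sQ'$ is zero, and hence so is one of $\sQ$ and $\sQ'$.
\end{proof}

The theorem holds for every $\beta$ in an arbitrary field. Indeed the $\sI_k$ are absolutely irreducible, so a decomposition of $\ind\sP_k$ would give one over the algebraic closure.

\subsection{The class groups}

The \emph{support} of a non-zero projective $B$-module $\sP$ is the set $\Sigma\subset\Lambda^0$ of those $k$ for which $\sP_k$ is a summand of $\sP$. We always write $m=\max\Sigma$. A point $w$ is \emph{visible} if $w\neq x_*$ and $\res\sL_w$ has a composition factor $\sI_k$ with $k\in\Sigma$, that is, if $\pi_w(\ind\sP)\neq0$. The other points are \emph{hidden}. By \eqref{eq:rank} and \eqref{eq:rankP}, $\sW_x$ has a visible composition factor if and only if $|x|\leq m$.

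\begin{Def}
Let $X_\Sigma=\{x\in X\mid|x|\leq m\}$ and $U_\Sigma=\prod_{x\in X_\Sigma}\cO_x^\times\subset U$. The \emph{class group} $\Cl(\Sigma)$ is the quotient of $U_\Sigma$ by the subgroup generated by the $R_j^\times$ with $j\leq m$ and the $H_w$ with $w\in X$ visible.
\end{Def}

\noindent Here $R_j^\times$ is mapped diagonally to the factors of level $j$. If $\Sigma\subset\Sigma'$, the inclusion $U_\Sigma\subset U_{\Sigma'}$ induces a map $\Cl(\Sigma)\to\Cl(\Sigma')$. This map is surjective when $\Sigma$ and $\Sigma'$ have the same maximum.

\begin{Thm}\label{thm:class}
Let $\sP$ be a non-zero projective $B$-module with support $\Sigma$. There is a bijection $\gamma\mapsto\sQ(\sP,\gamma)$ from $\Cl(\Sigma)$ to the set of isomorphism classes of projective $A$-modules $\sQ$ with $\Ind\sQ\simeq\sP$. These bijections satisfy
$$\sQ(\sP,1)\simeq\ind\sP,\qquad\sQ(\sP,\gamma)\oplus\sQ(\sP',\gamma')\simeq\sQ(\sP\oplus\sP',\gamma\gamma'),$$
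where the product is taken in the class group of the support of $\sP\oplus\sP'$.
\end{Thm}
\begin{proof}
The set $\ff=f(Y)\tilde A$ is an ideal of both $A$ and $\tilde A$, and $\ff^2\subset f(Y)A\subset\ff$. The finite-dimensional algebra $\bar A=A/\ff$ is therefore a quotient of $\hat A$ with the same irreducible modules. Its indecomposable projective modules are the $\bar Ae_w$. For a projective $A$-module $\sQ$, put
$$\tilde\sQ=\tilde A\otimes_A\sQ\simeq\bigoplus_jr_j(\sQ)\,\sW_j,\qquad\bar\sQ=\sQ/\ff\sQ\simeq\bigoplus_{w\in X\setminus\{x_*\}}\pi_w(\sQ)\,\bar Ae_w.$$
Let $\sQ_0=\ind\sP$. The proof consists of three claims.

\medskip
\noindent\emph{The modules to be classified are in bijection with the double cosets}
\begin{equation}\label{eq:cosets}
\Aut(\tilde\sQ_0)\,\backslash\,\Aut(\tilde\sQ_0/\ff\tilde\sQ_0)\,/\,\Aut(\bar\sQ_0).
\end{equation}
If $\Ind\sQ\simeq\sP$, then $\tilde\sQ\simeq\tilde\sQ_0$ and $\bar\sQ\simeq\bar\sQ_0$ by proposition \ref{prop:ranks}. The converse holds because $\pi_{w_k}(\sQ)$ is the multiplicity of $\sP_k$ in $\Ind\sQ$. Now $A$ is the fibre product of $\tilde A$ and $\bar A$ over $\tilde A/\ff$, and $\tilde A\to\tilde A/\ff$ is surjective. Milnor's theorem (\cite[\S2]{Milnor}, \cite[chapter IX, \S5]{Bass}) states that the category of projective $A$-modules is then equivalent to that of triples, consisting of a projective $\tilde A$-module, a projective $\bar A$-module, and an isomorphism between the $\tilde A/\ff$-modules that they induce. The claim follows, and $\sQ_0$ corresponds to the identity coset.

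\medskip
\noindent\emph{The determinant identifies \eqref{eq:cosets} with the quotient of $\bar U=\prod_{j\leq m}(R_j/f(Y)R_j)^\times$ by the images of the $R_j^\times$ and of $\Aut(\bar\sQ_0)$.}
The middle group in \eqref{eq:cosets} is $\prod_jGL_{r_j}(R_j/f(Y)R_j)$ and the left one is $\prod_jGL_{r_j}(R_j)$, where $r_j=r_j(\sQ_0)$ is positive exactly for $j\leq m$. Over a commutative Artinian ring, the special linear group is generated by elementary matrices. These lift to $R_j$, so the image of the left group contains the kernel of the determinant.

\medskip
\noindent\emph{The image of $\Aut(\bar\sQ_0)$ in $\bar U$ is generated by the images of the $H_w$ with $w$ visible.}
The module $\bar\sQ_0$ is a direct sum of modules $\bar Ae_w$, in which exactly the visible $w\in X$ occur. These summands have local endomorphism rings. By Gaussian elimination, $\Aut(\bar\sQ_0)$ is generated by the automorphisms of single summands and the maps $1+h$, with $h$ a morphism from one summand to another. The latter have determinant $1$. The automorphisms of $\bar Ae_w$ are given by the units of $E_w$, and their determinants form the image of $H_w$.

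\medskip
The kernel of $U_\Sigma\to\bar U$ is $\prod_{x\in X_\Sigma}(1+f(Y)\cO_x)$. By lemma \ref{lem:H} (2), it lies in the group generated by the visible $H_w$. So \eqref{eq:cosets} is $\Cl(\Sigma)$. Finally, a direct sum is glued by a block diagonal matrix, whose determinant is the product of those of its blocks.
\end{proof}

\begin{Coro}\label{cor:indec}
Every non-zero projective $A$-module is isomorphic to $\sQ(\sP_m,\gamma)\oplus\ind\sP'$ for some $m\in\Lambda^0$, some $\gamma\in\Cl(\{m\})$ and some projective $B$-module $\sP'$. The modules
$$\sQ(\sP_k,\gamma),\qquad k\in\Lambda^0,\quad\gamma\in\Cl(\{k\}),$$
are indecomposable and pairwise non-isomorphic, and every indecomposable projective module is one of them.
\end{Coro}
\begin{proof}
The first statement follows from the surjectivity of $\Cl(\{m\})\to\Cl(\Sigma)$. It shows that $\Ind\sQ$ is indecomposable if $\sQ$ is. The converse follows from proposition \ref{prop:ranks}.
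\end{proof}

\subsection{Cancellation and uniqueness}

A \emph{gap} of $\Sigma$ is an element $k\in\Lambda^0\setminus\Sigma$ with $k<m$.

\begin{Thm}\label{thm:gap}
The group $\Cl(\Sigma)$ is trivial if $\Sigma$ has no gap, and infinite otherwise.
\end{Thm}
\begin{proof}
Suppose that there is no gap, and let $w\neq x_*$ have level at most $m$. By \eqref{eq:ideals}, the ideal $J_m\cap B$ acts non-trivially on $\sL_w$. Being idempotent, it acts non-trivially on some composition factor $\sI_k$ of $\res\sL_w$. Then $k\leq m$, so $k\in\Sigma$ and $w$ is visible. By lemma \ref{lem:H} (1), multiplication by an element of $H_w$ can make the $w$-component of any element of $U_\Sigma$ equal to $1$, and the only other components that it changes have smaller level. All components of positive level can thus be cleared, starting from the top. The component at $x_*$, if there is one, is cleared next, by a constant in $R_0^\times$ and lemma \ref{lem:H} (3). The remaining components of level $0$ are cleared last.

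Suppose now that $k$ is a gap. Put $\sL=\Res\sI_k$ and $T=K[\epsilon]/(\epsilon^2-1)$. For a finite-dimensional module $\sM$ annihilated by $f(Y)$, let $\sM^\epsilon$ be $\sM\otimes_KT$, where even elements $a\in A$ act as $a\otimes1$ and odd ones as $a\otimes\epsilon$. The element $f(Y)$ is even, so it annihilates $\sM^\epsilon$, which is therefore an $\hat A$-module. For $x=(j,\zeta)\in X$, the module $\sW_x^\epsilon$ is isomorphic to the specialisation of $\sW_j$ at $z=\epsilon\zeta$; the isomorphism multiplies the odd diagrams by $\epsilon$. This specialisation $R_j\to T$ kills $f(Y)$ and so defines a homomorphism $\theta_x:U\to\hat R_j^\times\to T^\times$.

By triangularity, the class of $\sL$ in the Grothendieck group is $\sum_{x\in X}\alpha_x[\sW_x]$ for some integers $\alpha_x$. Put $\theta=\prod_x\theta_x^{\alpha_x}$. Determinants are multiplicative on exact sequences, so
$$\theta(\det a)={\det}_T(a\,|\,\sL^\epsilon)\qquad\text{for all }a\in\hat A^\times.$$
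The restriction $\res\sL^\epsilon$ is the sum of two copies of $\sI_k$. Hence $e_w\sL^\epsilon=0$ and $\theta(H_w)=1$ for every visible $w$. Moreover $\theta(R_j^\times)\subset K^\times\{1,\epsilon\}$. Thus $\theta$ induces a homomorphism
$$\Cl(\Sigma)\longrightarrow T^\times/K^\times\{1,\epsilon\}.$$
Its target is $K^\times/\{\pm1\}$, or $K/\mathbb F_2$ in characteristic $2$, and is infinite in both cases.

It remains to see that this homomorphism is onto. The algebra $A$ maps onto $\End_T(\sL^\epsilon)$, since $B$ maps onto $\End_K(\sL)\otimes1$ and $\tau B$ onto $\End_K(\sL)\otimes\epsilon$. Let $e\in B$ be an idempotent with $Be\simeq\sP_k$. Then $e\sL^\epsilon\simeq T$, and the semilocal ring $e\hat Ae$ maps onto $T$. So every unit of $T$ is $\theta(\det(a+1-e))$ for some unit $a$ of $e\hat Ae$. This determinant lies in $U_\Sigma$, because $e\sW_j=0$ for $j>k$.
\end{proof}

\begin{Coro}\label{cor:all}\leavevmode
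\begin{enumerate}
\item[(1)] For every projective $A$-module $\sQ$, one has $\sQ\oplus A\simeq\ind\Ind\sQ\oplus A$. In particular $\ind$ induces an isomorphism $K_0(\tl n)\simeq K_0(\atl n)$.
\item[(2)] Every finitely generated stably free $A$-module is free.
\item[(3)] For every choice of elements $\gamma_{k,i}\in\Cl(\{k\})$,
$$\atl n\simeq\bigoplus_{k\in\Lambda^0}\ \bigoplus_{i=1}^{\dim\sI_k}\sQ(\sP_k,\gamma_{k,i}),$$
and every decomposition of $\atl n$ into indecomposable modules has this form. The summands are unique up to isomorphism if and only if $n=1$, or $n=2$ and $\beta=0$.
\end{enumerate}
\end{Coro}
\begin{proof}
Since $\Lambda^0$ has no gap, a projective module whose image under $\Ind$ has $B$ as a summand is determined by this image. This gives (1) and the isomorphism in (3). If $\sQ\neq0$ is stably free, then $\Ind\sQ$ is free by the Krull-Schmidt theorem for $B$, which gives (2). The same theorem, with corollary \ref{cor:indec}, shows that there are no other decompositions. Finally, all the groups $\Cl(\{k\})$ are trivial exactly when $\Lambda^0$ has a single element.
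\end{proof}

These results apply to the second fusion product of \cite{BSA}, defined by $\sQ\times_f^2\sQ'=\ind(\Ind\sQ\times_f\Ind\sQ')$. If $\sQ$ and $\sQ'$ are projective, the regular product $\Ind\sQ\times_f\Ind\sQ'$ is a sum of modules $\sP_k$, with multiplicities computed over $\CC$ in \cite{GV,Bel}. By theorem \ref{thm:peirce}, replacing each $\sP_k$ by $\ind\sP_k$ decomposes $\sQ\times_f^2\sQ'$ into indecomposable modules, also at roots of unity.

\section{Computation of the class groups}\label{sec:computation}

In this section $K=\CC$. The rings $E_w$ are shown to be generated by central elements. The computation of $\Cl(\Sigma)$ is then reduced to polynomial interpolation.

\subsection{Chains and ladders}

It is convenient to allow negative first entries, with the convention that $(j,\zeta)$ and $(-j,\zeta^{-1})$ represent the same point. For points $x=(j,\zeta)$ and $y$, let $\mu(x,y)$ be the number of integers $k$ such that $|k|>|j|$ and
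\begin{equation}\label{eq:link}
\zeta=\pm v^k,\qquad y=(k,\pm v^j),
\end{equation}
with the same sign in both places. This number does not depend on the representative of $x$. Let $\preceq$ be the weakest partial order for which $x\prec y$ whenever $\mu(x,y)>0$.

\begin{Thm}[Theorem 5.1 of \cite{GL}]\label{thm:GL}
For $w\neq x_*$, the multiplicity $[\sW_x:\sL_w]$ is $1$ if $x\preceq w$ and $0$ otherwise.
\end{Thm}

\noindent The case $x=x_*$ is treated in detail in \cite{PSA}.

A representative $(j,\zeta)$ of $x$ defines a local parameter $t$, by $z=\zeta\exp(t)$ if $j\geq0$ and $z^{-1}=\zeta\exp(t)$ if $j<0$. Then $\cO_x=\CC[[t]]$, except at the \emph{ramified} points $(0,\pm1)$, where $\cO_x=\CC[[t^2]]$. The order of vanishing $\ord_x$ is always measured in $t$. Theorem \ref{thm:known} (2) reads
\begin{equation}\label{eq:order}
\ord_x\det G_{|x|}=\sum_y\mu(x,y)\dim\sW_y.
\end{equation}

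A \emph{block} is a connected component of the ordered set $X$. For a block $C$ with at least two points, let $Z_C$ be the closed subalgebra of $\prod_{x\in C}\cO_x$ generated by $Y$, $\overline Y$ and $\Omega$. For $C=\{x\}$, put $Z_C=\cO_x$. The following description is proved in the appendix. In it, $\CC[[\cdots]]$ denotes the closed subalgebra generated by the listed elements.

\begin{Prop}\label{prop:blocks}
Let $C$ be a block with at least two points. There are representatives $(j_x,\zeta_x)$ of its points such that the function $\bj:x\mapsto j_x$ is injective and one of the following holds.
\begin{enumerate}
\item[(a)] \emph{Chain.} The order is total, $\mu(x,y)=1$ for all $x\prec y$, and $Z_C=\CC[[t,\bj t]]$.
\item[(b)] \emph{Double chain.} The order is total, $\mu(x,y)=2$ for all $x\prec y$, $\bj\geq0$, and $Z_C=\CC[[t^2,\bj t]]$.
\item[(c)] \emph{Ladder.} The points $x_i$ are indexed by a set of integers which contains, along with $i'$, every $i$ with $|i|<|i'|$. One has $x_i\prec x_{i'}$ if and only if $|i|<|i'|$. In that case $\mu(x_i,x_{i'})$ is $1$ if $i-i'$ is odd, and $0$ if it is even. Moreover $Z_C=\CC[[t,\sigma t,\bj t]]$, where $\sigma(x_i)=(-1)^i$.
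\end{enumerate}
A point of $C$ is ramified if and only if $C$ is a double chain and the point has level $0$. If $\ell=\infty$, then $C$ is a chain with two points. If $\ell=1$, it is a double chain.
\end{Prop}

The \emph{height} $h(x)$ is $|i|$ for the point $x_i$ of a ladder, and the number of smaller points in any other block. The ring $Z_C$ is local, with maximal ideal denoted by $\mathfrak n_C$, and it maps onto each $\cO_x$, $x\in C$.

Let $\chi_w$ be the indicator function of $\{x\mid x\preceq w\}$. For a projective $\sQ$, equation \eqref{eq:rank} says that the function $x\mapsto r_{|x|}$ on $X$ is $\sum_w\pi_w\chi_w$. By M\"obius inversion,
\begin{equation}\label{eq:mobius}
\pi_w=\begin{cases}\sum_{y\succeq w}(-1)^{h(y)-h(w)}r_{|y|}&\text{in a ladder,}\\ r_{|w|}-r_{|w^+|}&\text{in any other block,}\end{cases}
\end{equation}
where $w^+$ is the next point of the block, and the last term is omitted if there is none. Together with \eqref{eq:rankP}, this lists the visible points explicitly.

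\subsection{The local endomorphism rings}

By theorem \ref{thm:GL}, $e_w\hat\sW_x$ has rank one if $x\preceq w$ and is zero otherwise. So $E_w$ is a closed subalgebra of $\prod_{x\preceq w}\cO_x$, and $H_w=E_w^\times$.

\begin{Prop}\label{prop:local}
If $w\neq x_*$ lies in the block $C$, then $E_w$ is the image of $Z_C$ in $\prod_{x\preceq w}\cO_x$.
\end{Prop}
\begin{proof}
For $C=\{w\}$ this follows from lemma \ref{lem:H} (1). Otherwise the image of $Z_C$ is contained in $E_w$, since its generators come from central elements. For $x\preceq w$, let $\nu(x,w)$ be the order of vanishing of the Gram form on generators of $\hat\sW'_xe_w$ and $e_w\hat\sW_x$. (The first module also has rank one, as $\det G_{|x|}\neq0$.) Put
$$\bar\nu(x,w)=\sum_{y\preceq w}\mu(x,y).$$
By proposition \ref{prop:blocks}, this is $h(w)-h(x)$ in a chain or a ladder, and twice that in a double chain.

\medskip
\noindent\emph{There is an element $g_x\in Z_C$ of order $\bar\nu(x,w)$ at $x$ whose component is zero at every $y\preceq w$ with $y\neq x$ and $|y|\geq|x|$.}
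In a chain, take the product of the $(\bj-j_y)t$ over $x\prec y\preceq w$. In a double chain, take the product of the $(\bj^2-j_y^2)t^2$. In a ladder we may assume $x\neq w$, since $g_w=1$ will do. The points to be considered have height at least $h(x)$. There is at most one of height $h(x)$, there are two of each height strictly between $h(x)$ and $h(w)$, and there is $w$. They can be split into $h(w)-h(x)$ groups, each of which is a single point or a pair with consecutive heights. The two points of a pair have opposite signs $\sigma$. Since $\bj$ is injective, each group is the exact zero set in $C$ of a function $\bj-\lambda-\lambda'\sigma$ with $\lambda,\lambda'\in\CC$. Take the product of the corresponding elements $(\bj-\lambda-\lambda'\sigma)t$.

\medskip
\noindent\emph{If $a\in E_w$ is zero at all points of level larger than $|x|$, then $\ord_xa\geq\nu(x,w)$.}
By lemma \ref{lem:conductor}, $a$ lies in $e_w\hat J_{|x|}e_w$. It therefore acts on $\hat\sW_x$ as a sum of maps $u\langle u',-\rangle$ with $u\in e_w\hat\sW_x$ and $u'\in\hat\sW'_xe_w$.

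\medskip
\noindent\emph{The numbers $\nu(x,w)$ and $\bar\nu(x,w)$ are equal.}
The first two claims give $\nu(x,w)\leq\bar\nu(x,w)$ for all $x\preceq w$. Write $1\in\hat A$ as a sum of orthogonal primitive idempotents. Exactly $\dim\sL_w$ of them are conjugate to $e_w$, and the Gram form is block diagonal for the resulting decompositions of $\hat\sW_x$ and $\hat\sW'_x$. With \eqref{eq:order} and theorem \ref{thm:GL}, this gives
$$\sum_w\nu(x,w)\dim\sL_w=\ord_x\det G_{|x|}=\sum_y\mu(x,y)\dim\sW_y=\sum_w\bar\nu(x,w)\dim\sL_w,$$
where $w$ runs over the points $w\succeq x$ other than $x_*$. Each inequality is thus an equality.

\medskip
Now let $a\in E_w$ be non-zero, and let $x$ be a point of largest level at which its component is not zero. Then $\ord_xa\geq\ord_xg_x$. Since $Z_C$ maps onto $\cO_x$, subtracting a multiple of $g_x$ by an element of $Z_C$ removes the component at $x$. It changes no other component of level at least $|x|$. Repeating this step reduces $a$ to zero.
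\end{proof}

\subsection{The structure of the class groups}

Let $\mathsf G(\Sigma)$ be the quotient of $U_\Sigma$ by the visible $H_w$ and by the constants $\CC^\times\subset R_j^\times$, $j\leq m$. It is a quotient of the algebraic group $\bar U$ in the proof of theorem \ref{thm:class} by a closed subgroup. By definition,
$$\Cl(\Sigma)=\mathsf G(\Sigma)/\Gamma,$$
where $\Gamma$ is generated by the $\lceil m/2\rceil$ units $z\in R_j^\times$, $0<j\leq m$. We call the dimension of $\mathsf G(\Sigma)$ the \emph{dimension} of $\Cl(\Sigma)$.

Two points of $X_\Sigma$ belong to the same \emph{cluster} if their cell modules have the same visible composition factors. There is always such a factor, so each cluster lies in a block. For a cluster $D$ with $p$ points, put $\delta(D)=0$ if $p=1$, and otherwise
$$\delta(D)=\begin{cases}\binom{p-1}2&\text{in a chain,}\\(p-1)^2&\text{in a double chain, if $D$ has no point of level $0$,}\\(p-1)(p-2)&\text{in a double chain, if $D$ has a point of level $0$,}\\\lfloor(p-2)^2/4\rfloor&\text{in a ladder.}\end{cases}$$

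\begin{Thm}\label{thm:structure}
For every $q\in\CC^\times$ and every non-empty $\Sigma\subset\Lambda^0$, $\mathsf G(\Sigma)\simeq(\CC^\times)^s\times\CC^u$, where
$$s=\#\{\text{hidden points of level}\leq m\}-\#\{k\in\Lambda\setminus\Sigma\mid k<m\},\qquad u=\sum_{\text{clusters }D}\delta(D).$$
\end{Thm}
\begin{proof}
The logarithm identifies $\cO_x^\times$ with $\CC^\times\times\mathfrak m_x$. By proposition \ref{prop:local}, it identifies $H_w$, for $w\in C$, with the product of the one-parameter subgroup defined by $\chi_w$ and the vector space $\mathfrak n_C\chi_w$. So $\mathsf G(\Sigma)$ is the product of a torus and a vector space. We compute them in turn.

\medskip
\noindent\emph{The torus has dimension $s$.}
Among the rational-valued functions on $X_\Sigma$, let $V$ be the span of the $\chi_w$ with $w$ visible, and $V'$ the space of functions of the level alone. The dimension of the torus is the codimension of $V+V'$. The $\chi_w$, $w\in X_\Sigma$, form a basis of the space of all functions. The hidden points of level at most $m$ all lie in $X$, since the cell modules are irreducible outside $X$. Their number is therefore the codimension of $V$, and it remains to show that $\dim V\cap V'=\#\Sigma$.

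For $k\in\Lambda^0$, $k\leq m$, let $\rho_k(x)=r_{|x|}(\ind\sP_k)$. By \eqref{eq:rankP} these functions form a basis of $V'$, once the indicator function of level $0$ is added in the case where $x_*$ exists. This indicator function is the only member of the basis with a non-zero coordinate on $\chi_{x_*}$. The coordinate of $\rho_k$ on $\chi_{w_i}$ is $\pi_{w_i}(\ind\sP_k)$, which is $1$ if $i=k$ and $0$ otherwise. The points $x_*$ and $w_i$, $i\notin\Sigma$, are hidden, whereas $\rho_k\in V$ for $k\in\Sigma$. Hence $V\cap V'$ has the basis $\rho_k$, $k\in\Sigma$.

\medskip
\noindent\emph{In a block $C$, the sum $M$ of the $\mathfrak n_C\chi_w$ over the visible $w$ is $\bigoplus_D\mathfrak n_C1_D$, where $D$ runs over the clusters in $C$ and $1_D$ is the indicator function.}
Each of these $\chi_w$ is a sum of functions $1_D$, which gives one inclusion. For the other, let $h_1<h_2<\cdots$ be the heights of the visible points. Let $F_i$ be the set of points $x$ such that $x\preceq w$ for some visible $w$ of height $h_i$, and put $F_0=\emptyset$. Assume by induction that $\mathfrak n_C1_D\subset M$ for the clusters $D\subset F_{i-1}$, so that $\mathfrak n_C1_{F_{i-1}}\subset M$.

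If there is one visible point $w$ of height $h_i$, then $F_i\setminus F_{i-1}$ is a cluster, with indicator function $\chi_w-1_{F_{i-1}}$, and the induction step follows. If there are two, $w$ and $w'$, then $C$ is a ladder. The new clusters are $\{w\}$, $\{w'\}$ and, if it is not empty, the rest of $F_i\setminus F_{i-1}$. For $g\in(\bj-j_{w'})t\,\CC[[t]]$, one has $g(\chi_w-\chi_{w'})=g1_{\{w\}}$. So $M$ contains $\mathfrak m_w$, and likewise $\mathfrak m_{w'}$. The third cluster is then obtained by subtraction.

\medskip
\noindent\emph{The codimension of $\mathfrak n_C1_D$ in $\prod_{x\in D}\mathfrak m_x$ is $\delta(D)$.}
This is clear for $p=1$. Otherwise we count degree by degree, for $d\geq1$. In a chain, the coefficients of $t^d$ are the polynomials in $\bj$ of degree at most $d$. The codimension is $\sum_{d\geq1}(p-d-1)_+=\binom{p-1}2$.

In a double chain, the polynomials must also have the parity of $d$, so they span a space of dimension $\lfloor d/2\rfloor+1$. The even degrees contribute $\binom{p-1}2$. The odd degrees contribute $\binom p2$, or $\binom{p-1}2$ if one of the points is ramified.

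In a ladder, a coefficient of $t^d$ is given by one polynomial in $\bj$ on the points with $\sigma=1$ and by another on those with $\sigma=-1$. The two have degree at most $d$ and the same coefficient of $\bj^d$, and are otherwise arbitrary. Let $p_\pm$ be the numbers of points of $D$ of each sign. The rank in degree $d$ is $2d+1$ if both exceed $d$, and $\min(p_+,d+1)+\min(p_-,d+1)$ otherwise. By the previous step, the index set of $D$ is the difference of two nested intervals, so $|p_+-p_-|\leq2$. In all cases the rank is then $\min(p,2d+1)$. The codimension is $\sum_{d\geq1}(p-2d-1)_+=\lfloor(p-2)^2/4\rfloor$.
\end{proof}

The sums can be evaluated in closed form for all indecomposable modules, and for all modules when $\ell$ is $1$ or $\infty$. The integers $k^-$, $N$ and $c$ are those of section \ref{sub:regular}.

\begin{Thm}\label{thm:dim}\leavevmode
\begin{enumerate}
\item[(1)] Suppose that $q=\pm1$ or that $q$ is not a root of unity. If $\Sigma=\{k_1<k_2<\cdots\}$ and $k_0=-1$, then
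$$\dim\Cl(\Sigma)=\sum_{i\geq1}\binom{k_i-k_{i-1}-1}2.$$
When $q$ is not a root of unity, $\mathsf G(\Sigma)$ is a torus.
\item[(2)] For every $q\in\CC^\times$ and $k\in\Lambda^0$,
$$\dim\Cl(\{k\})=\begin{cases}\binom k2&\text{if $k^-$ is undefined,}\\[2pt]\binom{k^-}2+c(\ell+c-3)&\text{otherwise.}\end{cases}$$
\end{enumerate}
\end{Thm}
\begin{proof}
When $q$ is not a root of unity, clusters have at most two points and $u=0$. For the dimensions, let $\sP=\bigoplus_{k\in\Sigma}\sP_k$. Let $l_1<l_2<\cdots$ be the elements of $\Sigma$, except in the last case of (2), where $l_1=k^-$ and $l_2=k$. Put $l_0=-1$. By \eqref{eq:rankP}, $r_j(\ind\sP)$ is the number of $i\geq1$ with $j\leq l_i$. The points of $X$ with $l_{i-1}<|x|\leq l_i$ form the $i$-th \emph{band}.

For a set $D$ of points, let $\lk(D)$ be the sum of the $\mu(x,y)$ over $x,y\in D$, where the terms with $x$ ramified are halved. By \eqref{eq:link}, two full levels $j<j'$ contribute $4$ to such a sum, or $2$ if $j=0$. For the $i$-th band it follows that
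\begin{equation}\label{eq:band}
\lk(\text{band})-\#\{\text{levels in the band}\}=\binom{l_i-l_{i-1}-1}2-1.
\end{equation}
For a block $C$, let $\omega(C)$ be the number of hidden points in $C\cap X_\Sigma$ plus the sum of the $\delta(D)$ over the clusters in $C$. Theorem \ref{thm:structure} gives
\begin{equation}\label{eq:total}
\dim\Cl(\Sigma)=\sum_C\omega(C)-\#\{j\in\Lambda\mid j\leq m\}+\#\Sigma.
\end{equation}
Put $C_i=\{x\in C\mid|x|\leq l_i\}$ and $\lambda(C)=\sum_i\lk(C_i\setminus C_{i-1})$. Call $C$ \emph{ordinary} if each non-empty $C_i$ has a greatest element.

\medskip
\noindent\emph{If $C$ is ordinary, then $\omega(C)=\lambda(C)$.}
On $C$ one has $\sum_w\pi_w\chi_w=\sum_i1_{C_i}$. The visible points are therefore the greatest elements of the $C_i$. The clusters are the non-empty sets $C_i\setminus C_{i-1}$, and each contains one visible point. So it suffices to check that $\lk(D)=p-1+\delta(D)$ for a cluster with $p$ points. In the four cases of the definition of $\delta$, both sides equal $\binom p2$, $p(p-1)$, $(p-1)^2$ and $\lfloor p^2/4\rfloor$ respectively. In the last case we use $\lk(D)=p_+p_-$ and $|p_+-p_-|\leq1$. This inequality holds because, for $w\neq x_0$, the set $\{x\mid x\preceq w\}$ has equally many points of each sign.

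\medskip
\noindent\emph{Other blocks occur only in the last case of (2), and they satisfy $\omega(C)=\lambda(C)+1$.}
Such a block is a ladder, which excludes (1). In (2), evaluation at $x_0$ shows that $\sum_i1_{C_i}$ is a sum of at most as many functions $\chi_w$ as there are bands. If the points $w$ that occur are totally ordered, then $C$ is ordinary. So there are two bands, and $1_{C_1}+1_{C_2}=\chi_{x_h}+\chi_{x_{-h}}$ for some $h\geq1$. Equivalently,
\begin{equation}\label{eq:special}
C_1=\{x_i\mid-h<i<h\}\qquad\text{and}\qquad C_2=\{x_i\mid-h\leq i\leq h\}.
\end{equation}
The clusters are $\{x_h\}$, $\{x_{-h}\}$ and $C_1$, whose $2h-1$ points are hidden. Thus $\omega(C)=2h-1+(h-1)(h-2)=h(h-1)+1$, while $\lambda(C)=h(h-1)$.

\medskip
\noindent\emph{There are $c(\ell-c)$ such blocks.}
By lemma \ref{lem:ladders}, the points of height $h\geq1$ in a ladder have levels $h\ell\pm\kappa_h$, where $\kappa_h$ depends only on the parity of $h$, and $x_0$ has level $|\kappa_0|$. Recall that $k^-=N\ell-c-1$ and $k=N\ell+c-1$, and that all levels have the parity of $k$. Condition \eqref{eq:special} is then equivalent to
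$$h=N,\qquad|\kappa_N|\leq c-1,\qquad|\kappa_{N+1}|\leq\ell-c-1,$$
where $\kappa_N\equiv c-1$ and $\kappa_{N+1}\equiv\ell-c-1$ modulo $2$. There are $c$ choices for $\kappa_N$ and $\ell-c$ for $\kappa_{N+1}$, and the same lemma gives the count.

\medskip
The sum of all the $\lambda(C)$ is the sum of $\lk$ over the bands. Equations \eqref{eq:band} and \eqref{eq:total} now give (1) and the first case of (2). In the last case they give
$$\binom{k^-}2+\binom{2c-1}2-1+c(\ell-c)=\binom{k^-}2+c(\ell+c-3).\qedhere$$
\end{proof}

\subsection{Examples}

The smallest non-trivial example has $n=2$, $\beta\neq0$ and $\Sigma=\{2\}$. There are two blocks with more than one point, namely $(0,\pm v^2)\prec(2,\pm1)$, and their points of level $0$ are hidden. So $\mathsf G(\{2\})=\CC^\times$. If $a_\pm$ and $b_\pm$ are the values of an element of $U$ at $(0,\pm v^2)$ and $(2,\pm1)$, its class is $a_+b_-/a_-b_+$. The unit $z\in R_2$ has class $-1$. Hence
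$$\atl2\simeq\ind\sS_0\oplus\sQ(\sS_2,\gamma)\qquad\text{for every }\gamma\in\CC^\times/\{\pm1\},$$
and the second summands are pairwise non-isomorphic.

The following table gives $\dim\Cl(\{k\})$. The values do not depend on $n$, as long as $k\in\Lambda$.
\begin{center}
\begin{tabular}{c|cccccccc}
$k$&1&2&3&4&5&6&7&8\\\hline
$\ell=1$ or $\infty$&0&1&3&6&10&15&21&28\\
$\ell=2$&0&0&3&1&10&6&21&15\\
$\ell=3$&0&1&1&4&10&7&7&28\\
$\ell=4$&0&1&3&3&6&12&21&17
\end{tabular}
\end{center}

The first row has a geometric meaning. For $\ell=\infty$, the values of $(Y,\overline Y)$ at level $j$ trace a conic, or a line if $j=0$. The levels $j\leq k$ thus give a plane curve of degree $k+1$, whose arithmetic genus is $\binom k2$. For $\ell=1$ the dimension is the same, but $s=\lfloor k/2\rfloor$ and each of the two double chains contributes $\lfloor(k-1)^2/4\rfloor$ to $u$. This is the number of moduli of $SL_2$-equivariant vector bundles over the adjoint representation with an irreducible fibre of dimension $k+1$ at the origin \cite{Schwarz,KS}.

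\section{Concluding remarks}

Induction from $\tl n$ gives a Peirce decomposition of $\atl n$ for every loop weight, and it accounts for all projective modules up to stable isomorphism. The difference between stable isomorphism and isomorphism is measured by the groups $\Cl(\Sigma)$. It cannot be detected by the dimensions of the $\Hom$-groups into finite-dimensional modules (proposition \ref{prop:ranks}), nor by the two fusion products of \cite{BSA}, which factor through $\Ind$. It would be interesting to know whether the fusion products of \cite{GS} or \cite{IMD} detect it.

Two questions are not answered here. In positive characteristic the classification and the criterion of theorem \ref{thm:gap} hold, but the dimensions of the class groups have not been computed: theorem \ref{thm:GL} and the logarithm are no longer available. Projective modules that are not finitely generated have also been left aside.

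\appendix
\section{The blocks of the partial order}

The shape of the order $\preceq$ is known; see \cite{GL}, \cite[appendix B]{BSA} and \cite{PSA}. This appendix derives it in coordinates that also give the numbers $\mu(x,y)$ and the rings $Z_C$.

\begin{proof}[Proof of proposition \ref{prop:blocks}]
To a representative $(j,\zeta)$ attach $a=\zeta v^j$ and $b=\zeta v^{-j}$. The other representative has the inverse values. By \eqref{eq:central},
$$Y=a\exp(t)+a^{-1}\exp(-t),\qquad\overline Y=b\exp(t)+b^{-1}\exp(-t),\qquad\Omega=\zeta^j\exp(jt).$$
Two representatives have the form $(j,\pm v^k)$ and $(k,\pm v^j)$ if and only if they have the same $a$ and inverse values of $b$. Call them \emph{linked} in this case. Thus, for $|x|<|y|$, $\mu(x,y)$ counts the representatives of $y$ linked to a given representative of $x$. Linked representatives give the same values to $Y$, $\overline Y$ and $\Omega$. Taking the logarithm of $\Omega$ therefore shows that $\bj t\in Z_C$, for any choice of representatives.

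If $\ell=\infty$, the equation $\zeta^2=v^{2k}$ has at most one solution $k$. The block then consists of two linked representatives, with $a=\pm v^{j+k}\neq\pm1$. Inverting the series for $Y$ gives $t\in Z_C$. The algebra $\CC[[t,\bj t]]$ consists of all pairs of series with the same constant term, so it is $Z_C$.

Let $\ell$ be finite. Fix the values $a,b$ of one representative in $C$, and consider all points with the same values of $Y$ and $\overline Y$. The three cases below show that they are connected, and hence form $C$. A representative is determined by $j$ and either one of $a$ and $b$. Since the chosen one is linked to another, $a^2$ is a power of $v^4=q^2$, and so is $b^2$. In particular only the first case occurs for $\ell=1$.

Suppose that $a^2=b^2=1$. All representatives have the same $a$ and $b$, and any two are linked. Choose those with $j\geq0$. The levels are distinct, and $\mu(x,y)=2$ whenever $|x|<|y|$. Both $Y$ and $\overline Y$ generate $\CC[[t^2]]$. This is a double chain. A point of level $0$ has $a=b=\zeta$, so it is ramified in this case and in no other.

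Suppose that $b^2=1\neq a^2$, and choose the representatives with the given $a$. Any two are linked, and none is linked to the other representative of a point. They all satisfy $v^{2j}=a/b$, so $j$ and $-j$ cannot both occur and the levels are distinct. The element $Y$ generates $\CC[[t]]$, which contains $\overline Y$. This is a chain. The case $a^2=1\neq b^2$ follows by the symmetry $z\mapsto z^{-1}$, which preserves $\mu$, exchanges $Y$ and $\overline Y$, and inverts $\Omega$.

Suppose finally that $a^2\neq1\neq b^2$, and again choose the representatives with the given $a$. Write $a^2=v^{4r}$ with $0<r<\ell$. Replacing $j$ by $2r-j$ inverts $av^{-2j}$. The integers $j\equiv n\bmod2$ with $av^{-2j}=b^{\pm1}$ thus form two distinct classes modulo $2\ell$, which are exchanged by the reflections in the walls $r+\ell\mathbb Z$. Each open interval $(r+(i-1)\ell,\,r+i\ell)$ contains exactly one of them, say $j_i$. Two of them are linked if and only if their indices have opposite parities. If $|i'|=|i|+1$, then $j_{i'}$ is the reflection of $j_i$ in a wall, and $0$ lies on the same side of this wall as $j_i$. So $|j_i|<|j_{i'}|$. This gives the order and the values of $\mu$ in (c). The element $Y$ generates $\CC[[t]]$. The value of $b$ is inverted from one index to the next, so $\overline Y$ generates $\CC[[\sigma t]]$. This is a ladder.
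\end{proof}

In the last statement, ladders are continued beyond level $n$, so that they are indexed by all $i\in\mathbb Z$. The parity of the levels remains fixed.

\begin{Lem}\label{lem:ladders}
Let $\ell$ be finite. To each ladder is attached, up to an overall sign, a pair of integers $(\kappa_0,\kappa_1)$ with
$$|\kappa_0|+|\kappa_1|<\ell,\qquad\kappa_0\equiv n,\quad\kappa_1\equiv n+\ell\pmod2,$$
such that $x_i$ has level $|i\ell+\kappa_i|$, the index of $\kappa$ being read modulo $2$. If a set of such pairs is stable under the change of sign, the number of ladders attached to it is its cardinality.
\end{Lem}
\begin{proof}
In the notation above, put $\kappa_0=j_0$ and $\kappa_1=j_1-\ell=2r-\ell-j_0$. Then $j_i=i\ell+\kappa_i$. The conditions $0<r<\ell$, $r-\ell<j_0<r$ and $j_0\equiv n\bmod2$ are equivalent to those stated. A ladder together with a choice of $a$ is determined by $r$, $j_0$ and the sign in $a=\pm v^{2r}$, so each pair arises twice. Each ladder has two choices, $a$ and $a^{-1}$, and they give opposite pairs.
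\end{proof}

\end{document}
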